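\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{The order of growth of torsion of $p$-adic abelian varieties
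over a field of $p$-power roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field with ramification index $e$, and let $q$ be the
cardinality of the residue field of $M=K(\sqrt[p^{\infty}]{K})$.
We give explicit upper and lower bounds for the largest order of $A(M)_{\tors}$,
where $A_{/K}$ runs over the $g$-dimensional abelian varieties with good, or with
potentially good, reduction. Complex multiplication is not assumed.
For good reduction, the logarithm of this maximum lies between two absolute
constant multiples of $g\log(eq)$. For potentially good reduction, its order of
magnitude is $g\log g$ when $K$ is fixed, and $\log(eq)$ when $g$ is fixed.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$, of degree $d_K$ and
ramification index $e_K$. Let $A$ be a $g$-dimensional abelian variety over $K$
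with potentially good reduction. The group $A(K)_{\tors}$ is finite \cite{Ma},
and Clark and Xarles \cite{CX} bounded its order in terms of $K$ and $g$.
Finiteness persists over some infinite extensions. Imai \cite{Im} proved it for
$K(\mu_{p^{\infty}})$, and Kubo and Taguchi \cite{KT} proved it for the field
$K(\sqrt[p^{\infty}]{K})$ generated by the $p$-power roots of the elements of $K$.
This leads to the following problem.

\begin{question}
How large can $A(K(\sqrt[p^{\infty}]{K}))_{\tors}$ be, as a function of $K$ and $g$?
\end{question}

\noindent
For abelian varieties with complex multiplication, Ozeki \cite{Oz1} showed that
there is a bound depending only on $K$ and $g$. He asked for an explicit bound,
and whether the CM hypothesis is needed. In \cite{Oz2} he obtained, still in the CM
case, an explicit bound $p^{2gc}$ for the $p$-primary part, with a constant $c$
larger than $(2g)!\,d_K$. Without complex multiplication, Ozeki and Yoshida
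\cite{OY} have precise results when the ramification is small. For instance, they
show that $A(K(\mu_{p^{\infty}}))_{\tors}\simeq
A(K)_{\tors}\oplus\overline{A}{}^{\vee}(\F_K)[p^{\infty}]$ if $p$ is odd, $e_K=1$
and $A$ has good reduction $\overline{A}$.

We bound the torsion for all $p$, $K$ and $A$, and we construct examples which
show that the bounds have the correct order of growth. To treat the fields of
Imai and of Kubo and Taguchi together, let $M$ be any field with
\begin{equation}\label{M}
K(\mu_{p^{\infty}})\subset M\subset K(\sqrt[p^{\infty}]{K}).
\end{equation}
Its residue field is finite \cite[Lemma 2.3]{KT}, say with $q_M$ elements.
Let $r$ be the minimal number of topological generators of
$\Gal(M/K(\mu_{p^{\infty}}))$; we always have $0\le r\le d_K+1$.
We write $B(M/K,g)$ (resp.\ $B_0(M/K,g)$) for the supremum of
$\sharp A(M)_{\tors}$ over all $g$-dimensional abelian varieties $A$ over $K$ with
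potentially good (resp.\ good) reduction.

\begin{theorem}\label{Main}
For every $p$-adic field $K$, every $M$ as in \eqref{M} and every $g>0$, the
following inequalities hold.
\begin{itemize}
\item[{\rm (1)}] $(e_Kq_M)^{g/4}\le B_0(M/K,g)\le (1+\sqrt{q_M})^{4g}\,(p^9e_K)^{40g}$.
\item[{\rm (2)}] $(g\,e_Kq_M)^{g/12}\le B(M/K,g)\le (p\,g\,e_K)^{100(r+5)g}\,q_M^{9g}$.
\item[{\rm (3)}] $B(M/K,g)\le (1+\sqrt{q_M})^{4g}\,(5^{4g^2}p^9e_K)^{40g}$.
\end{itemize}
\end{theorem}

CM abelian varieties have potentially good reduction, so (2) contains the main
theorem of \cite{Oz1}. We write $x\asymp y$ if $x/y$ lies between two positive
constants. Since $p\le q_M$, the upper and lower bounds match as follows.

\begin{corollary}\label{growth}
{\rm (1)} $\log B_0(M/K,g)\asymp g\log(e_Kq_M)$, with absolute constants.

\noindent
{\rm (2)} $\log B(M/K,g)\asymp g\log(2g)$, with constants depending only on $K$.

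\noindent
{\rm (3)} $\log B(M/K,g)\asymp \log(e_Kq_M)$, with constants depending only on $g$.

\noindent
{\rm (4)} If $M=K(\mu_{p^{\infty}})$, then $\log B(M/K,g)\asymp g\log(g\,e_Kq_M)$,
with absolute constants.
\end{corollary}

Thus a bound of the form $c(K)^g$ holds for good reduction, and it fails over every
$K$ for potentially good reduction. We also obtain a global statement. As in
\cite{Oz1}, let $\Q_{\le d}$ be the field generated by the number fields of degree
at most $d$, and let $\Q_{\le d,p}$ be generated by the $p$-power roots of its
elements. Any place above $p$ embeds $\Q_{\le d}$ in the compositum of the finitely
many $p$-adic fields of degree at most $d$. Hence:

\begin{corollary}
There is a constant $c=c(d,p)$ such that
$\sharp A(\Q_{\le d,p})_{\tors}\le (2g)^{cg}$ for every $g>0$ and every
$g$-dimensional abelian variety $A$ over $\Q_{\le d}$ with potentially good
reduction at some place above $p$.
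\end{corollary}

The proof runs as follows. The integral Hodge--Tate sequence cuts
$A(M)[p^{\infty}]$ into seven pieces, whatever $g$ is. Three of them have small
exponent, and an open subgroup of the Galois group acts on each of the others
trivially or by the cyclotomic character. For good reduction we bound these four
pieces with Breuil--Kisin modules. In general that loses too much, because the field
over which $A$ acquires good reduction can have ramification index exponential in
$g$. There we count points on a suitable projective model instead.

\vspace{5mm}
\noindent
{\bf Notation :}
A $p$-adic field is a finite extension of $\Q_p$ inside a fixed algebraic closure
$\overline{\Q}_p$. We write $C$ for the completion of $\overline{\Q}_p$, $v$ for its
valuation with $v(p)=1$, and $\chi$ for the $p$-adic cyclotomic character.
For $\Q_p\subset L\subset\overline{\Q}_p$, the symbols $\cO_L$, $\F_L$ and $G_L$ stand
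for the ring of integers, the residue field and the absolute Galois group. We put
$q_L=\sharp\F_L$ and $L_{\infty}=L(\mu_{p^{\infty}})$. If $L$ is a $p$-adic field,
$e_L$ is its absolute ramification index and $\delta_L=v(\fD_{L/\Q_p})$ is the
valuation of its different. By \cite[III, \S6]{Se},
\begin{equation}\label{diff}
\delta_L<1+v(e_L).
\end{equation}

\section{Proof}

\subsection{Some technical tools}

We use the following known results. In (b), (c) and (d), $L$ is a $p$-adic field.

\begin{itemize}
\item[(a)] (Ax \cite{Ax}.) Let $\Q_p\subset L\subset\overline{\Q}_p$ and
$z\in\overline{\Q}_p$. If $v(\sigma z-z)\ge0$ for all $\sigma\in G_L$, then
$v(z-z')\ge -p/(p-1)^2\ge-2$ for some $z'\in L$.

\item[(b)] (Fontaine \cite{Fo}.) If $L'/L$ is generated by the points of a finite
flat commutative group scheme over $\cO_L$ killed by $p^m$, then
$v(\fD_{L'/L})<m+1/(p-1)$.

\item[(c)] (Faltings, Fargues; \cite[Th\'eor\`eme II.1.1]{Fa}.) For a $p$-divisible
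group $\cG$ over $\cO_L$ there is a functorial $G_L$-equivariant complex
$$
0\to\Lie\cG\otimes_{\cO_L}\cO_C(1)\to T_p(\cG)\otimes_{\Z_p}\cO_C
\overset{\alpha}{\to}\omega_{\cG^{\vee}}\otimes_{\cO_L}\cO_C\to0
$$
whose cohomology is killed by $p^2$.

\item[(d)] (Kisin \cite{Kis} for $p>2$; Kim \cite{Kim}, and independently Lau and
Liu, for $p=2$.) Let $\fS=W(\F_L)[[u]]$, with the Frobenius $\varphi$ such that
$\varphi(u)=u^p$, and let $\mathcal{E}(u)$ be the Eisenstein polynomial of a
uniformizer of $L$. There is an anti-equivalence $\cG\mapsto\fM(\cG)$ from
$p$-divisible groups over $\cO_L$ to finite free $\fS$-modules with a semilinear
endomorphism $\varphi$ whose linearization has cokernel killed by $\mathcal{E}(u)$.
It is compatible with crystalline Dieudonn\'e theory. In particular this cokernel
is functorially isomorphic to $\omega_{\cG}$, and $\varphi$ is topologically
nilpotent on $\fM(\cG)/u\fM(\cG)$ if $\cG$ is connected.
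\end{itemize}

By taking schematic closures of finite subgroups, one sees that every $G_L$-stable
lattice in $V_p(\cG)$ is the Tate module of a $p$-divisible group over $\cO_L$
isogenous to $\cG$, and that inclusions of lattices come from isogenies.

Kummer theory embeds $\Gal(K(\sqrt[p^{\infty}]{K})/K_{\infty})$ equivariantly in
$\Hom(K^{\times},\Z_p(1))\simeq\Z_p(1)^{d_K+1}$. So a field $M$ as in \eqref{M} is
Galois over $K$, we have $r\le d_K+1$, and
\begin{equation}\label{conj}
\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)}\qquad
(\sigma\in\Gal(M/K),\ \tau\in\Gal(M/K_{\infty})).
\end{equation}
This relation is also the starting point of \cite{KT} and \cite{Oz1}.

\medskip

Let $F$ be a $p$-adic field containing $\mu_{p^2}$. Choose an integer
$\kappa\ge\delta_F+1$ and put $b=\kappa+8$. Define $n\ge2$ by
$\mu_{p^{\infty}}(F)=\mu_{p^n}$, so that $\chi(G_F)=1+p^n\Z_p$, and fix
$\gamma\in G_F$ with $\chi(\gamma)=1+p^n$. The different of $\Q_p(\mu_{p^n})$ has
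valuation $n-1/(p-1)$, so $n\le\kappa$. We consider the following condition on a
finite $\Z_p[G_F]$-module $S$:
\begin{itemize}
\item[$(*)$] $G_{F_{\infty}}$ acts trivially on $S$, and $(\gamma-1)S\subset p^2S$.
\end{itemize}
It passes to quotients and to Tate twists. The next lemma is an effective form of
Tate's method of normalized traces \cite{Ta}.

\begin{lemma}\label{tate}
{\rm (1)} If a finite $G_F$-submodule $S$ of $C/\cO_C$ satisfies $(*)$, then
$G_F$ acts trivially on $p^{\kappa-n+3}S$, and in particular on $p^{\kappa+1}S$.

\noindent
{\rm (2)} For $1\le|j|\le3$, the group $H^0(G_F,(C/\cO_C)(j))$ is killed by
$p^{\kappa+4}$.
\end{lemma}

\begin{proof}
(1) By (a) we have $p^2S\subset F_{\infty}/\cO_{F_{\infty}}$. Put
$k=\Q_p(\mu_{p^n})$ and $R=\cO_F[\mu_{p^{\infty}}]$. We have
$F_{\infty}=F\otimes_kk_{\infty}$, and $R=\bigoplus_{\zeta}\cO_F\zeta$, where $\zeta$
runs over representatives of $\mu_{p^{\infty}}/\mu_{p^n}$. Let $(w_i)$ be an
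$\cO_k$-basis of $\cO_F$, and $(w_i^*)$ the dual basis of $\fD_{F/k}^{-1}$. Every
$z\in\cO_{F_{\infty}}$ equals $\sum_i\mathrm{Tr}_{F_{\infty}/k_{\infty}}(zw_i)w_i^*$.
As $v(\fD_{F/k})\le\kappa-n$, we get $p^{\kappa-n}\cO_{F_{\infty}}\subset R$.

So multiplication by $p^{\kappa-n}$ maps $p^2S$ onto a submodule $S'$ of
$$
F_{\infty}/R=F/\cO_F\oplus\bigoplus_{j\ge1}W_j,
$$
where $W_j$ is the sum of the $(F/\cO_F)\zeta$ with $\zeta$ of order $p^{n+j}$.
This decomposition is $G_F$-stable. The element $\gamma_j=\gamma^{p^{j-1}}$
multiplies each such $\zeta$ by a primitive $p$-th root of unity, so
$1+\gamma_j+\dots+\gamma_j^{p-1}$ vanishes on $W_j$. Hence the projection $S_j$ of
$S'$ to $W_j$ satisfies $pS_j\subset(\gamma-1)S_j\subset p^2S_j$, which forces
$pS_j=0$. Thus $pS'\subset F/\cO_F$. Mapping $F_{\infty}/R$ to $C/\cO_C$ gives (1).

(2) An invariant element gives $z\in C/\cO_C$ with $\sigma z=\chi(\sigma)^{-j}z$ for
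all $\sigma\in G_F$. The module $\Z_pz$ satisfies $(*)$. By (1), $p^{\kappa-n+3}z$ is
killed by $\chi(\gamma)^{-j}-1$, whose valuation is $n+v(j)\le n+1$.
\end{proof}

Let $X$ be an $\cO_C$-module with a semilinear action of $G_F$. We say that $X$
{\it has weight $i$} if, for some $s$, there are equivariant $\cO_C$-linear maps
$$
\cO_C(i)^{\oplus s}\to X\to(C/\cO_C)(i)^{\oplus s}
$$
such that $p^2$ kills the cokernel of the first and the kernel of the second.
Lemma \ref{tate} (2) gives:
\begin{itemize}
\item[(W)] If $X$ and $X'$ have weights $i$ and $i'$ with $1\le|i-i'|\le3$, then every
equivariant $\cO_C$-linear map $X\to X'$ is killed by $p^b$.
\end{itemize}

Let $\cG$ be a $p$-divisible group over $\cO_F$. For a $G_F$-stable lattice $T$ in
$V_p(\cG)$, let $\Lambda_1(T)$ and $\Lambda_0(T)$ be the kernel and the image of the
map $\alpha$ of (c) on $T\otimes\cO_C$. By (c), applied to the group with Tate module
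$T$, there is a lattice $\Lambda\simeq\cO_C(i)^{\oplus s}$ with
$p^2\Lambda\subset\Lambda_i(T)\subset\Lambda$. So for stable lattices $T\subset T'$
and $Q=T'/T$, we have an exact sequence
\begin{equation}\label{HT}
0\to Q^{(1)}\to Q\otimes_{\Z_p}\cO_C\to Q^{(0)}\to0,\qquad
Q^{(i)}=\Lambda_i(T')/\Lambda_i(T),
\end{equation}
in which $Q^{(i)}$ has weight $i$. Note that $Q$ embeds in $Q\otimes\cO_C$.

\begin{proposition}\label{filt}
Let $M$ be as in \eqref{M} and let $K'/K$ be a finite Galois extension. Let $V$ be a
$p$-adic representation of $G_K$ whose restriction to $G_{K'}$ comes from a
$p$-divisible group over $\cO_{K'}$. Let $T\subset T'$ be $G_K$-stable lattices in $V$
such that $G_M$ acts trivially on $N=T'/T$. Let $\kappa\ge\delta_{K'}+4$ be an integer
and $b=\kappa+8$.

Then there are a finite Galois extension $F/K$ containing $K'(\mu_{p^2})$, with
$\delta_F+1\le\kappa$, and a $G_K$-stable filtration of $N$ with seven graded pieces,
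such that
\begin{itemize}
\item[{\rm (i)}] three of the pieces are killed by $p^{4b}$, $p^{2b}$ and $p^{2b}$
respectively;
\item[{\rm (ii)}] on each of the other four, $G_F$ acts trivially or by $\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be the extension of $K'$ cut out by $T/p^2T\oplus T'/p^2T'\oplus\mu_{p^2}$.
It is Galois over $K$, and $\delta_F<\delta_{K'}+3$ by (b).

For $\tau\in G_F$, the endomorphism $\tau-1$ of $N$ kills $N[p^2]$ and has image in
$p^2N$. This implies $\tau-1\in p^2\End(N)$. Indeed, write $N$ as a sum of cyclic
groups and consider a component $\Z/p^a\to\Z/p^{a'}$ of $\tau-1$. It lies in
$p^2\Hom(\Z/p^a,\Z/p^{a'})$ by the first property if $a\le a'$, and by the second if
$a\ge a'$. Write $\tau=1+p^2z$ in $\End(N)$ and put
$$
\log\tau=\sum_{k\ge1}(-1)^{k-1}\frac{p^{2k}}{k}z^k .
$$
This does not depend on the choice of $z$, because $p^{2k}/k\in p^2\Z_p$ and $p^2z^k$
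depends only on $p^2z$. It is therefore compatible with conjugation. We have
$\log(\tau^a)=a\log\tau$ for $a\in\Z_p$. Moreover $\log\tau$ is the product of
$\tau-1$ and a unit of $\End(N)$, so $(\log\tau)N=(\tau-1)N$.

Now let $\tau$ and $\tau'$ run over $G_{F_{\infty}}$. By \eqref{conj}, $\log\tau$ is a
$G_K$-equivariant map $N(1)\to N$; in particular it commutes with $\tau'$. We obtain
$G_K$-submodules
$$
N'=\sum_{\tau}(\tau-1)N=\sum_{\tau}(\log\tau)N,\qquad
N''=\sum_{\tau'}(\tau'-1)N'=\sum_{\tau,\tau'}(\log\tau)(\log\tau')N .
$$
The product $(\log\tau)(\log\tau')$ induces an equivariant map
$N(2)\otimes\cO_C\to N\otimes\cO_C$. By \eqref{HT}, the source is an extension of
modules of weights $2$ and $3$, and the target is an extension of modules of weights
$0$ and $1$. Applying (W) to the four pairs of weights, we see that this map is
killed by $p^{4b}$. Hence $p^{4b}N''=0$.

Let $Q$ be $N/N'$ or $N'/N''$. Then $G_{F_{\infty}}$ acts trivially on $Q$, and $Q$ is a
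quotient of $N$ or of a finite sum of copies of $N(1)$. So $Q$ satisfies $(*)$. Apply
Lemma \ref{tate} (1) to each coordinate of $Q\to Q^{(0)}\to(C/\cO_C)^{\oplus s}$. We
find that $Q'=p^{\kappa+3}(\gamma-1)Q$ lies in $Q^{(1)}$. As $Q'$ is a quotient of $Q$,
the same argument applies to $Q'(-1)\subset Q^{(1)}(-1)$, and it gives
$p^{\kappa+3}(\gamma-\chi(\gamma))Q'=0$. Consider the filtration
$$
Q\supset p^{2b}Q\supset p^{2b}(\gamma-1)Q\supset0 .
$$
It is $G_K$-stable, because $(\gamma-1)Q=\sum_{\sigma\in G_F}(\sigma-1)Q$ and $G_F$ is
normal in $G_K$. The first graded piece is killed by $p^{2b}$, and $G_F$ acts
trivially on the second and by $\chi$ on the third. Together with $N''$, this gives
the seven pieces.
\end{proof}

The next lemma will bound the pieces in (ii) when the reduction is good. It is in the
spirit of the estimates of Bondarko, Liu and Vasiu--Zink for finite flat group
schemes (see \cite{VZ}).

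\begin{lemma}\label{kisin}
Let $L$ be a $p$-adic field and $f\colon\cG\to\cG'$ an isogeny of connected
$p$-divisible groups over $\cO_L$. Suppose that $p^c$ kills the cokernel of $\Lie f$.
If $p^{j-1}>e_L$, then $p^{cj}$ kills $\ker f$.
\end{lemma}

\begin{proof}
Let $\fM$ be the cokernel of $\fM(\cG')\to\fM(\cG)$. By (d) it is enough to show
$p^{cj}\fM=0$. Let $m$ be minimal with $p^m\fM=0$, and assume $m>cj$.

The module $\fM$ has projective dimension one, so it has no $u$-torsion. For an
$\fS$-submodule $\mathfrak{N}$ of $\fM[1/u]$, let $\Phi\mathfrak{N}$ be the $\fS$-span
of $\varphi(\mathfrak{N})$. By (d), $\fM/\Phi\fM$ is the cokernel of
$\omega_{\cG'}\to\omega_{\cG}$, so it is killed by $\mathcal{E}(u)$ and by $p^c$. In
particular $p^{cj}\fM\subset\Phi^j\fM$. The map $\varphi^*\fM[1/u]\to\fM[1/u]$ is a
surjection between $\fS[1/u]$-modules of the same finite length, so it is bijective.
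Since $\varphi\colon\fS\to\fS$ is flat, we have
$\Phi\mathfrak{N}\simeq\varphi^*\mathfrak{N}$, and $\Phi$ commutes with finite
intersections. As $\cG$ is connected, $\Phi^k\fM\subset u\fM$ for some $k$, and hence
$\bigcap_k\Phi^k\fM=0$.

Put $\fA=p^{m-1}\fM$ and $\fB=\fM\cap\fA[1/u]$. These are non-zero $\varphi$-stable
finite free $\F_L[[u]]$-modules of the same rank. We have
$u^{e_L}\fA\subset\Phi\fA$, so $\Phi(\fA[1/u])=\fA[1/u]$. Since $m-1\ge cj$, we get
\begin{equation}\label{squeeze}
\fA\subset\Phi^j\fM\cap\fA[1/u]=\Phi^j\fB .
\end{equation}
For an $\F_L[[u]]$-module $Y$ of finite length, let $\epsilon(Y)$ be the least $a\ge0$
with $u^aY=0$. Then $\epsilon(\varphi^*Y)=p\,\epsilon(Y)$. Put $t=\epsilon(\fB/\fA)$.
The inclusions $u^{t+e_L}\Phi\fB\subset u^{e_L}\fA\subset\Phi\fA$ give $pt\le t+e_L$,
so $t\le e_L$. On the other hand $\Phi\fB\ne\fB$, since $\bigcap_k\Phi^k\fM=0$.
Therefore \eqref{squeeze} gives
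$$
t\ge\epsilon(\Phi^{j-1}\fB/\Phi^j\fB)=p^{j-1}\epsilon(\fB/\Phi\fB)\ge p^{j-1}>e_L,
$$
a contradiction.
\end{proof}

For potentially good reduction we need two more tools. The first says that good
reduction is attained over a field with small different, even if its degree is large.
Sharper statements of this kind are due to Brumer and Kramer \cite{BK}; we prove the
version that we use.

\begin{lemma}\label{different}
A $g$-dimensional abelian variety $A$ over $K$ with potentially good reduction
acquires good reduction over a finite Galois extension $K'/K$ with
$\delta_{K'}\le2+2\lfloor\log_p(8g^2e_K)\rfloor$.
\end{lemma}

\begin{proof}
Take an odd prime $\ell\ne p$ and put $K'=K(A[\ell])$. By \cite[\S2]{ST}, $A$ has good
reduction over $K'$, and the inertia group of $K'/K$ acts faithfully on $V_{\ell}(A)$
with characteristic polynomials in $\Z[X]$. Let $P$ be the wild inertia group of
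$K'/K$ and $K_1$ its fixed field, so that $v(e_{K_1})=v(e_K)$. By \eqref{diff} we may
assume $P\ne1$. Let $P^t$ be the last non-trivial upper ramification group of
$K'/K_1$. Then
$$
e_{K_1}v(\fD_{K'/K_1})=\int_{-1}^{t}\Bigl(1-\frac{1}{\sharp P^s}\Bigr)ds\le t+1 .
$$
Choose an irreducible constituent $\rho$ of the representation
$V_{\ell}(A)\otimes\overline{\Q}_{\ell}$ of $P$ which is non-trivial on $P^t$. As $P^t$
is normal, it has no non-zero fixed vector in $\rho$, so the Artin conductor of $\rho$
is $(t+1)\dim\rho$. Since $P$ is a $p$-group, $\rho=\Ind_{P'}^P\psi$ for a character
$\psi$ of a subgroup $P'$. Let $p^k>1$ be the order of $\psi$. Some element of $P'$
has a primitive $p^k$-th root of unity as an eigenvalue on $V_{\ell}(A)$. Hence
$p^{k-1}(p-1)\le2g$, and $p^k\le4g$. The fixed field $K_2$ of $\ker\psi$ therefore
satisfies $[K_2:K_1]=p^k\dim\rho\le8g^2$.

In $\Ind_{\ker\psi}^P1=\bigoplus_{i\bmod p^k}\Ind_{P'}^P\psi^i$, the terms with
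$p\nmid i$ are Galois conjugates of $\rho$, and there are at least $p^k/2$ of them.
The conductor--discriminant formula gives $e_{K_1}v(\fD_{K_2/K_1})\ge(t+1)/2$. Thus
$\delta_{K'}\le2\delta_{K_2}$. We conclude by \eqref{diff}, because $v(e_{K_2})$ is an
integer not exceeding $\log_p(8g^2e_K)$.
\end{proof}

The second tool is a bound over finite extensions, as in \cite{CX}, in a form which
does not involve the field of good reduction. The idea of bounding residue classes
of points by a projective degree is familiar from \cite{Oe}. Here we apply it to the
model defined by the lattice which the points themselves span.

\begin{proposition}\label{count}
Let $A$ be a $g$-dimensional abelian variety with potentially good reduction over a
$p$-adic field $L$. Then $\sharp A(L)_{\tors}\le(128\,g\,e_Lq_L)^{2g}$.
\end{proposition}

\begin{proof}
Let $L'/L$ be a finite extension over which $A$ extends to an abelian scheme
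$\mathcal{A}$. Let $\pi$ be a uniformizer of $L$. Put $w=e_Lv$ and
$\mathfrak{a}=\{z\in\cO_{L'}\mid w(z)>1/2\}$. We study the reduction map
$$
\mathrm{red}\colon A(L)_{\tors}\to\mathcal{A}(\cO_{L'}/\mathfrak{a}).
$$

{\it The kernel.} For a point $x$ of the formal group of $\mathcal{A}$, let $v(x)$ be
the minimum of the valuations of its coordinates. The series $[p]$ has linear term
$pX$, and its coefficients in degrees less than $p$ are divisible by $p$. Hence
$v([p]x)=v(x)+1$ if $v(x)>1/(p-1)$, and $v([p]x)\ge p\,v(x)$ otherwise. So a point of
order $p^m>1$ has $p^{m-1}v(x)\le1/(p-1)$. If it lies in the kernel, then
$v(x)>1/(2e_L)$, and so $p^m<4e_L$. Thus the kernel has at most $(4e_L)^{2g}$ elements.

{\it The image.} Let $\nu$ be its order. By Zarhin's trick \cite{Za}, the abelian
variety $Z=(A\times A^{\vee})^4$, of dimension $h=8g$, has a principal polarization
$\theta$ over $L$. Let $\cL$ be the square of the pull-back of the Poincar\'e bundle
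by $(1,\theta)$. The same construction on the abelian scheme
$\mathcal{Z}=(\mathcal{A}\times\mathcal{A}^{\vee})^4$ extends $\cL_{L'}$ to a line
bundle $\cL'$. On each geometric fiber, $\cL'$ is the fourth power of an ample line
bundle defining a principal polarization. Hence $\cL$ is very ample of degree
$4^hh!$, and the global sections of $\cL'$ embed $\mathcal{Z}$ in a projective space
over $\cO_{L'}$.

There are $\nu^4$ points of $Z(L)$ which are pairwise distinct in
$\mathcal{Z}(\cO_{L'}/\mathfrak{a})$. For each such point $x$, the lattice $x^*\cL'$
extends $w$ to a valuation on the line $x^*\cL\otimes_LL'$. Choose a basis $\beta_x$ of
the $L$-line $x^*\cL$ with $0\le w(\beta_x)<1$. For some $a\in\{0,1/4,1/2,3/4\}$, the
set $\Sigma$ of these points with $a\le w(\beta_x)<a+1/4$ has at least $\nu^4/4$
elements. For $x\in\Sigma$, define $\varepsilon_x\in H^0(Z,\cL)^*$ by
$s(x)=\varepsilon_x(s)\beta_x$. Let $\Lambda$ be the $\cO_L$-span of all the
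$\varepsilon_x$.

We claim that $\varepsilon_x$ and $\varepsilon_y$ are linearly independent in
$\Lambda/\pi\Lambda$ for distinct $x,y\in\Sigma$. If not, then
$\varepsilon_x\wedge\varepsilon_y\in\pi\bigwedge^2\Lambda$. For
$s\in H^0(\mathcal{Z},\cL')$ and every $z\in\Sigma$ we have
$w(\varepsilon_z(s))>-a-1/4$. So for $s,s'\in H^0(\mathcal{Z},\cL')$,
$$
w\bigl(\varepsilon_x(s)\varepsilon_y(s')-\varepsilon_y(s)\varepsilon_x(s')\bigr)
+w(\beta_x)+w(\beta_y)>1-2\Bigl(a+\frac14\Bigr)+2a=\frac12 .
$$
This says that, in the projective embedding of $\mathcal{Z}$, all $2\times2$ minors
formed from primitive coordinate vectors of $x$ and $y$ lie in $\mathfrak{a}$. Then
$x$ and $y$ agree modulo $\mathfrak{a}$, which is false. The claim follows.

Choose a full lattice in $H^0(Z,\cL)^*$ having $\Lambda$ as a direct summand, and take
the closure of $Z$ in the corresponding projective space over $\cO_L$. By flatness,
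its special fiber has pure dimension $h$ and degree $4^hh!$. By the claim, the points
of $\Sigma$ reduce to distinct $\F_L$-points of this fiber. A projective scheme over
$\F_L$ of pure dimension $h$ and degree $D$ has at most
$D\cdot\sharp\mathbb{P}^h(\F_L)\le2Dq_L^h$ rational points (see \cite{LR}). Therefore
$$
\nu^4\le8\cdot4^hh!\,q_L^h\le(4hq_L)^h,
$$
that is, $\nu\le(32gq_L)^{2g}$. Multiplying by the bound for the kernel finishes
the proof.
\end{proof}

Our last tool provides the examples. We deform a formal group by adding a multiple of
a quasi-logarithm to its logarithm, as in the theory of the period map \cite{GH}, and
we choose the multiple so that a prescribed point becomes torsion. Fix an elliptic
curve $E_0$ over $\Z_p$ whose reduction $\overline{E}_0$ has $p+1$ points over $\F_p$.
It exists by Deuring's theorem, and $\overline{E}_0$ is supersingular.

\begin{proposition}\label{example}
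Over every $p$-adic field $L$ there is an elliptic curve $E$ with good reduction
$\overline{E}_0\otimes\F_L$ such that $\sharp E(L)[p^{\infty}]\ge\sqrt{e_L/(3p)}$.
\end{proposition}

\begin{proof}
If $e_L\le3p$, take $E=E_0$. Otherwise let $i\ge0$ be the largest integer with
$e_L>3p^{2i+1}$. Then $p^{i+1}\ge\sqrt{e_L/(3p)}$, so it suffices to produce a point of
$p$-power order at least $p^{i+1}$.

Let $\oplus$ be the formal group law of $E_0$, and $\lambda(X)=\sum a_kX^k$ its
logarithm. The zeros of $\lambda$ in the open unit disc are the torsion points, and
they are simple. By the Eisenstein criterion, the $p^{2j}-p^{2j-2}$ points of order
$p^j$ have valuation $1/(p^{2j}-p^{2j-2})$. So the vertices of the Newton polygon of
$\lambda$ are $(p^{2j},-j)$ for $j\ge0$. Consequently $v(a_k)\ge-(k-1)/(p^2-1)$, and
$$
v(\lambda(z))=p^{2i}v(z)-i\qquad\text{if}\quad
\frac{1}{p^2-1}<p^{2i}v(z)<\frac{p^2}{p^2-1}.
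$$
The open interval from $1/(p^2-1)$ to $1/p$ has length at least $1/(3p)>p^{2i}/e_L$.
So there is $x\in L$ such that $y=p^{2i}v(x)$ lies in it. Put
$$
t=-\frac{p\,\lambda(x)}{\lambda(x^p)},\qquad f(X)=\lambda(X)+\frac{t}{p}\lambda(X^p).
$$
Then $f(x)=0$ and $v(t)=1-(p-1)y$. In particular $1/p<v(t)<1$.

We show that $f$ is the logarithm of a formal group law over $\cO_L$. Since
$X^p\oplus Y^p\equiv(X\oplus Y)^p$ modulo $p$ and $\lambda(pX)\in p\Z_p[[X]]$, the series
$$
c(X,Y)=p^{-1}\bigl(\lambda(X^p)+\lambda(Y^p)-\lambda((X\oplus Y)^p)\bigr)
$$
lies in $XY\Z_p[[X,Y]]$. We have $f(X\oplus Y)=f(X)+f(Y)-t\,c(X,Y)$. The bounds for
$v(a_k)$ and $v(t)$ show that
$$
t^{-1}f(tU)=t^{-1}\lambda(tU)+p^{-1}\lambda(t^pU^p)\in U+U^2\cO_L[[U]].
$$
By the formal implicit function theorem, the equation
$$
t^{-1}f(tU)-c(X\oplus Y,tU)=c(X,Y)
$$
has a solution $U\in\cO_L[[X,Y]]$ without constant term. The series
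$\mathcal{F}=X\oplus Y\oplus tU$ then satisfies $f(\mathcal{F})=f(X)+f(Y)$. So it is a
formal group law over $\cO_L$ with logarithm $f$, congruent to $\oplus$ modulo $t$.
By the Serre--Tate lifting theorem, $\mathcal{F}$ is the formal group of an elliptic
curve $E$ over $\cO_L$ lifting $\overline{E}_0\otimes\F_L$.

As $f(x)=0$, the point $x$ lies in $E(L)[p^{\infty}]$. Modulo $t$, the series
$[p]_{\mathcal{F}}$ is $X^{p^2}$ times a unit. Since $y<v(t)$, we get
$v([p^k]_{\mathcal{F}}\,x)=p^{2k}v(x)$ for $0\le k\le i$. Hence
$[p^i]_{\mathcal{F}}\,x\ne0$.
\end{proof}

\subsection{Proof of the main theorem}

We begin with a bound for the exponent which depends neither on the height nor on the
residue field.

\begin{proposition}\label{ll}
Let $\cG$ be a $p$-divisible group over $\cO_K$ such that $\cG$ and $\cG^{\vee}$ are
connected. Then every torsion point of $\cG$ defined over $K(\sqrt[p^{\infty}]{K})$ has
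order at most $(p^9e_K)^{20}$.
\end{proposition}

\begin{proof}
Let $N$ be the group of points of $\cG[p^k]$ over $K(\sqrt[p^{\infty}]{K})$, for an
arbitrary $k$. We apply Proposition \ref{filt} with $K'=K$ and $\kappa=v(e_K)+5$, which
\eqref{diff} allows. Then $b=v(e_K)+13$. Put $j=\lfloor\log_pe_K\rfloor+2$.

Let $Q=T_2/T_1$ be one of the four pieces in (ii), where $T_1\subset T_2$ are
$G_K$-stable lattices. We claim that $p^{b+2j}Q=0$. Replacing $\cG$ by $\cG^{\vee}$ and
$Q$ by $\Hom(Q,\mu_{p^{\infty}})$ if necessary, we may assume that $G_F$ acts trivially
on $Q$. Then $Q\otimes\cO_C$ has weight $0$, so \eqref{HT} and (W) give $p^bQ^{(1)}=0$.
Hence the lattice $T_3=T_2\cap p^{-b}T_1$ satisfies
$$
\Lambda_1(T_3)=\Lambda_1(T_2)\cap p^{-b}\Lambda_1(T_1)=\Lambda_1(T_2).
$$
Let $f$ be the isogeny of connected $p$-divisible groups over $\cO_K$ which corresponds
to $T_3\subset T_2$. By this equality and (c), the cokernel of $\Lie f$ is killed by
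$p^2$. Lemma \ref{kisin} gives $p^{2j}T_2\subset T_3$, and the claim follows.

Thus $N$ is killed by $p^m$, where $m=8b+4(b+2j)\le20\log_pe_K+172$.
\end{proof}

\begin{proposition}\label{good}
Let $M$ be as in \eqref{M}, and let $A$ be a $g$-dimensional abelian variety over $K$
with potentially good reduction. Let $e_A$ be the order of the image of the inertia
group of $K$ in $\mathrm{GL}(T_{\ell}(A))$, for a prime $\ell\ne p$. Then the
prime-to-$p$ part of $A(M)_{\tors}$ has order at most $(1+\sqrt{q_M})^{2g}$, and
$$
\sharp A(M)_{\tors}\le(1+\sqrt{q_M})^{4g}\,(p^9e_Ae_K)^{40g}.
$$
\end{proposition}

\begin{proof}
Choose $\phi\in G_M$ lifting the Frobenius of $\F_M$. Let $J$ be the kernel of the
action of inertia on $T_{\ell}(A)$; it is normal in $G_K$. The closure of
$\langle\phi\rangle$ meets the inertia group trivially. So the fixed field $K'$ of $J$
and $\phi$ is a $p$-adic field with $e_{K'}=e_Ae_K$ and $\F_{K'}=\F_M$. By \cite{ST},
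$A$ extends to an abelian scheme $\mathcal{A}$ over $\cO_{K'}$; let $\overline{A}$ be
its special fiber. The field $M'=K'M$ lies in $K'(\sqrt[p^{\infty}]{K'})$. It is fixed
by $\phi$, so its residue field is $\F_M$.

The image of $A(M')_{\tors}$ in $\overline{A}(\F_M)$ has order at most
$(1+\sqrt{q_M})^{2g}$ by the Weil bound. The kernel consists of the torsion points over
$M'$ of the connected part $\cG^0$ of $\mathcal{A}[p^{\infty}]$. This proves the first
assertion.

Let $\cG^{\mu}$ be the multiplicative part of $\cG^0$. Its torsion points form the group
$\Hom(T^{\mathrm{et}},\mu_{p^{\infty}})$, where
$T^{\mathrm{et}}=\varprojlim\overline{A}{}^{\vee}(\overline{\F}_p)[p^k]$. Since $\phi$
fixes $\mu_{p^{\infty}}$, the number of these points fixed by $\phi$ is
$$
\sharp\bigl(T^{\mathrm{et}}/(\phi-1)T^{\mathrm{et}}\bigr)
=\sharp\overline{A}{}^{\vee}(\F_M)[p^{\infty}]\le(1+\sqrt{q_M})^{2g}.
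$$
Finally, $\cG^0/\cG^{\mu}$ and its dual are connected, of height at most $2g$. By
Proposition \ref{ll} over $K'$, this group has at most $(p^9e_{K'})^{40g}$ torsion
points over $M'$. The product of the three bounds gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
{\it The upper bounds in {\rm (1)} and {\rm (3)}.}
We have $e_A=1$ if $A$ has good reduction. In general, take $\ell\in\{3,5\}$ different
from $p$. A finite subgroup of $\mathrm{GL}_{2g}(\Z_{\ell})$ injects into
$\mathrm{GL}_{2g}(\F_{\ell})$, so $e_A\le5^{4g^2}$. Now apply Proposition \ref{good}.

\medskip
{\it The upper bound in {\rm (2)}.}
Let $A$ have potentially good reduction, and put $N=A(M)[p^k]$ for an arbitrary $k$.
We apply Proposition \ref{filt} with the field $K'$ of Lemma \ref{different} and with
$\kappa=6+2\lfloor\log_p(8g^2e_K)\rfloor$. Put $X=p\,g\,e_K$. Then
$$
p^{\kappa}\le64\,p^6g^4e_K^2\le X^{12},\qquad p^b\le X^{20}.
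$$
Each graded piece is generated by $2g$ elements. So the product of the orders of the
three pieces in (i) is at most $p^{16bg}\le X^{320g}$.

Put $L=F\cap M$ and $H=\Gal(M/K_{\infty})$. The group $\Gal(M/L)$ is the image of
$G_F$, and it is normal in $\Gal(M/K)$. By \eqref{conj} it contains
$\gamma\tau\gamma^{-1}\tau^{-1}=\tau^{p^n}$ for every $\tau\in H$. Hence
$$
[L:K]\le[\chi(G_K):\chi(G_F)]\,[H:H^{p^n}]\le p^{n(r+1)}\le X^{12(r+1)} .
$$
Let $Q$ be one of the four pieces in (ii). It is the kernel of an isogeny
$A_1\to A_2$ between abelian varieties $K$-isogenous to $A$. The group $G_M$ acts
trivially on $Q$ and on $\mu_{p^{\infty}}$, so $G_L=G_FG_M$ acts on $Q$ trivially or by
$\chi$. In the first case $Q\subset A_1(L)$. In the second case
$\Hom(Q,\mu_{p^{\infty}})\subset A_2^{\vee}(L)$. We have $q_L\le q_M$ and
$128\,g\,e_K\le X^7$, so Proposition \ref{count} gives
$$
\sharp Q\le\bigl(X^{7+12(r+1)}q_M\bigr)^{2g}.
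$$
These bounds do not depend on $k$. By Proposition \ref{good}, the prime-to-$p$ part of
$A(M)_{\tors}$ has order at most $(4q_M)^g\le X^{2g}q_M^g$. Altogether,
$$
\sharp A(M)_{\tors}\le X^{(320+56+96(r+1)+2)g}\,q_M^{9g}\le X^{100(r+5)g}\,q_M^{9g}.
$$

\medskip
{\it The lower bounds.}
Let $L$ now be any finite extension of $K$ in $M$, and let $E_{/L}$ be the curve of
Proposition \ref{example}. The order $\nu$ of $\overline{E}_0(\F_M)$ is prime to $p$, so
this group lifts to a subgroup of $E(M)$. We have $\nu\ge p+1>\sqrt{3p}$, and also
$\nu\ge\max\{3,(\sqrt{q_M}-1)^2\}\ge\sqrt{q_M}$. Therefore
\begin{equation}\label{low}
\sharp E(M)_{\tors}\ge\nu\cdot\sharp E(L)[p^{\infty}]\ge\max\{e_L,q_M\}^{1/2}.
\end{equation}
Taking $L=K$ and $A=E^g$ gives the lower bound in (1).

For (2), note that each step of the tower
$K\subset K(\mu_p)\subset K(\mu_{p^2})\subset\cdots$ has degree at most $p$. So one of
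its members $L$ has degree $m=[L:K]$ with $m\le g<pm$. Let $f$ be the residue degree of
$L/K$. Then $pf\le p^f\le q_M$, and so
$$
g\,e_Kq_M\le pf\,e_Lq_M\le\max\{e_L,q_M\}^3 .
$$
Put $s=\lfloor g/m\rfloor$, so that $ms\ge g/2$, and let
$A=(\mathrm{Res}_{L/K}E)^s\times E_0^{g-ms}$. Over $L$, the Weil restriction is the
product of the $m$ conjugates of $E$. Hence $A$ has dimension $g$ and potentially good
reduction. Since $M/K$ is Galois, each conjugate has as many torsion points over $M$
as $E$ has. By \eqref{low},
$$
\sharp A(M)_{\tors}\ge\max\{e_L,q_M\}^{ms/2}\ge(g\,e_Kq_M)^{g/12}.
$$
This proves the theorem.
\end{proof}

We close by stating what remains open.

\begin{remark}
(1) Corollary \ref{growth} determines the logarithms of the best bounds only up to
constant factors. We have not tried to optimize the numerical exponents in
Theorem \ref{Main}.

\noindent
(2) For potentially good reduction and $M=K(\sqrt[p^{\infty}]{K})$, we have found the
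order of growth in $g$ and in $K$ separately. We have not proved the joint estimate
$\log B(M/K,g)\asymp g\log(g\,e_Kq_M)$ with absolute constants for this field: the
two sides of Theorem \ref{Main} (2) differ in the exponent by a factor of order $r+1$.
This factor enters only through the bound for $[F\cap M:K]$. The joint estimate does
hold, with constants depending only on $r$, for every field $M$ as in \eqref{M}.
\end{remark}

\end{document}
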